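\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal dimension expanders via zero blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We give a short proof of Reineke's theorem on the optimal coefficient of dimension expanders, in which the theory of general quiver representations is replaced by a count of common zero blocks of bilinear forms.
\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}\label{introduction}

Let $T_1,\ldots,T_k$ be linear operators on a finite-dimensional vector space $V$ over a field $F$. Given $\varepsilon>0$, one calls $(V,T_1,\ldots,T_k)$ an $\varepsilon$-expander if
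$$\dim(U+T_1U+\ldots+T_kU)\geq(1+\varepsilon)\dim U$$
whenever $U\subset V$ is a subspace with $\dim U\leq\frac12\dim V$. Families of unbounded dimension with $k$ and $\varepsilon$ fixed were constructed in \cite{LZ} in characteristic zero, and in \cite{B,BY} over finite fields. Over algebraically closed fields, Reineke found the best possible $\varepsilon$:

\begin{theorem}[{\cite[Theorem 1.1]{R}}]\label{main} Suppose that $F$ is algebraically closed and $k\geq2$, and put
$$\varepsilon_k=(k+1-\sqrt{k^2-2k+5})/2.$$
An $\varepsilon$-expander $(V,T_1,\ldots,T_k)$ exists in every dimension if and only if $\varepsilon\leq\varepsilon_k$.
\end{theorem}

The difficult half is optimality, since it asks for a poorly expanding subspace for {\it every} tuple of operators. In \cite{R}, this subspace comes from Schofield's recursive criterion for subrepresentations of general quiver representations \cite{S}, extended to positive characteristic by Crawley-Boevey \cite{CB}. The recursion is then solved for Kronecker quivers by a duality, estimates for the zeroes of a quadratic function, and a case distinction.\\[1ex]
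Here we use neither the criterion nor any other result on quivers. From algebraic geometry we need only the theorem on dimensions of fibres and the completeness of Grassmannians, so the characteristic plays no role. The idea is to write $k+1=\lambda+\mu$ and to replace the quadratic condition of \cite{R} by two linear inequalities, with slopes $\lambda$ and $\mu$. These are inherited by the intersection of two zero blocks, and adding them up bounds the dimension of the set of all blocks.\\[1ex]
Several ingredients have precedents. The incidence variety and the count in Lemma \ref{noblock} are standard, see \cite{S}, and Lemma \ref{slope} is a semistability statement akin to \cite[Lemmas 3.2, 3.3]{R}. Controlling a subrepresentation through its own subrepresentations is the idea behind \cite{S,CB}, and Proposition \ref{block} can be read as a non-recursive form of it. Jezernik and Reineke \cite{JR} carry out the first count over finite fields. They also sort pairs of subrepresentations by their intersections, in a second moment estimate for $k=2$ and Fibonacci dimensions; for optimality they refer to \cite{R,S}.\\[1ex]
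Section \ref{counts} fixes notation and recalls how to count dimensions. Zero blocks are studied in Section \ref{blocks}, and Theorem \ref{main} is deduced in Section \ref{expanders}. Section \ref{further}, which is not needed for this, recovers the more general results of \cite{R}.

\section{Recollections on dimension counts}\label{counts}

Throughout, $F$ is algebraically closed. Varieties may be reducible, and the empty one has dimension $-\infty$. A property holds for a {\it general} point of a vector space if it holds on a non-empty Zariski-open subset. Finitely many such properties can be imposed at once, and a surjective linear map sends a general point to a general point. We use the following textbook facts \cite[Chapter I, \S\S8--9]{M} about a morphism of varieties $\pi:I\rightarrow Z$.
\begin{enumerate}
\item[(a)] If $I$ is irreducible, each non-empty fibre has dimension at least $\dim I-\dim\overline{\pi(I)}$.
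\item[(b)] If $Z$ is a vector space, the general fibre has dimension at most $\dim I-\dim Z$.
\item[(c)] If $I$ is closed in $G\times Z$ with $G$ projective, and $\pi$ is the projection, then $\pi(I)$ is closed.
\end{enumerate}
Fix $m\geq2$ and vector spaces $X$, $Y$ of dimensions $p$, $q$. Let $R=R(X,Y)$ be the vector space of $m$-tuples $B$ of bilinear forms on $X\times Y$. A {\it (zero) block} of $B$ of size $(a,b)$ is a pair of subspaces $U\subset X$, $W\subset Y$ of dimensions $a$, $b$ such that all $m$ forms vanish on $U\times W$. The candidates for such blocks form the irreducible projective variety $G={\rm Gr}_a(X)\times{\rm Gr}_b(Y)$, and each candidate imposes $mab$ independent linear conditions on $B$. We put
$$g=\dim G-mab=a(p-a)+b(q-b)-mab.$$

\begin{lemma}\label{count} Let $L\subset R$ be a linear subspace and $P\subset G$ a locally closed subset. Suppose that, for each $z\in P$, the tuples in $L$ with block $z$ form a subspace of codimension $N$ in $L$. Then the blocks of a general $B\in L$ which lie in $P$ form a variety of dimension at most $\dim P-N$.
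\end{lemma}

\begin{proof} The variety of all $(z,B)\in P\times L$ with $z$ a block of $B$ has fibres of dimension $\dim L-N$ over $P$, hence dimension at most $\dim P+\dim L-N$. Apply (b) to its projection to $L$.
\end{proof}

\section{Zero blocks of tuples of bilinear forms}\label{blocks}

We first exclude certain blocks for general tuples, and then use this to produce blocks for all tuples.

\begin{lemma}\label{noblock} Let $\lambda,\mu>0$ be reals with $\lambda+\mu\leq m$. A general $B\in R$ has no block whose size $(a,b)$ satisfies
$$q-b<\lambda a\quad\mbox{and}\quad p-a<\mu b.$$
\end{lemma}

\begin{proof} For each of these finitely many sizes we have $a,b>0$, and so $g<(\mu+\lambda-m)ab\leq0$. Apply Lemma \ref{count} with $L=R$, $P=G$ and $N=mab$.
\end{proof}

\begin{lemma}\label{slope} Let $\lambda>0$ satisfy $\lambda+1/\lambda\leq m$ and $q\geq\lambda p$. Then every block $(U,W)$ of a general $B\in R$ satisfies ${\rm codim}\,W\geq\lambda\dim U$.
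\end{lemma}

\begin{proof} If $q-b<\lambda a$, then $b>q-\lambda a\geq\lambda(p-a)$. This is excluded by Lemma \ref{noblock} with $\mu=1/\lambda$.
\end{proof}

Reversing both inequalities of Lemma \ref{noblock} forces a block to exist:

\begin{proposition}\label{block} Let $\lambda,\mu>0$ be reals with $\lambda+\mu=m$ and $\lambda\mu\geq1$. If integers $a,b\geq0$ satisfy
$$q-b\geq\lambda a\quad\mbox{and}\quad p-a\geq\mu b,$$
then every $B\in R$ has a block of size $(a,b)$.
\end{proposition}

\begin{proof} Fix $(U_0,W_0)\in G$, and let $L\subset R$ consist of the tuples having it as a block. We claim that the blocks $(U,W)\in G$ of a general $B\in L$ form a variety of dimension at most $g$. We sort them by
$$r=\dim(U\cap U_0),\qquad s=\dim(W\cap W_0).$$
A tuple $B\in L$ induces a tuple $B'$ of forms on $U_0\times Y/W_0$, and the linear map $L\rightarrow R(U_0,Y/W_0)$ so defined is surjective. Since $\lambda+1/\lambda\leq\lambda+\mu=m$ and $q-b\geq\lambda a$, Lemma \ref{slope} applies to $B'$ when $B$ is general. If $(U,W)$ is a block of $B$, then $(U\cap U_0,(W+W_0)/W_0)$ is a block of $B'$. This gives the first of the inequalities
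\begin{equation}\label{inherit} q-2b+s\geq\lambda r,\qquad p-2a+r\geq\mu s,\end{equation}
and the second follows by exchanging the roles of $(X,\lambda)$ and $(Y,\mu)$.\\[1ex]
Now fix $r,s$ satisfying (\ref{inherit}), and let $P\subset G$ be the locally closed set of pairs with these intersection dimensions. Choosing first $U\cap U_0$ and then $U$, we see that $U$ varies in dimension at most
$$r(a-r)+(a-r)(p-a)=a(p-a)-r(p-2a+r),$$
and likewise for $W$. By (\ref{inherit}), therefore,
$$\dim P\leq\dim G-r(p-2a+r)-s(q-2b+s)\leq\dim G-(\mu+\lambda)rs=\dim G-mrs.$$
The subspaces $U\otimes W$ and $U_0\otimes W_0$ meet in $(U\cap U_0)\otimes(W\cap W_0)$, so each point of $P$ imposes exactly $N=m(ab-rs)$ independent conditions on $L$. Thus $\dim P-N\leq g$. As there are finitely many pairs $(r,s)$, Lemma \ref{count} proves the claim.\\[1ex]
Finally, let $I\subset G\times R$ be the closed set of all $(z,B)$ with $z$ a block of $B$. It is a vector bundle over $G$, hence irreducible of dimension $\dim R+g$. By the claim, the projection $\pi:I\rightarrow R$ has a non-empty fibre of dimension at most $g$. So $\pi(I)$ is dense in $R$ by (a), and equal to $R$ by (c).
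\end{proof}

\section{Application to dimension expanders}\label{expanders}

\begin{proof}[Proof of Theorem \ref{main}] The number $\varepsilon_k$ is the smaller solution of $(k-x)(1-x)=1$, and lies between $0$ and $1$. We take
$$m=k+1,\qquad\lambda=1+\varepsilon_k,\qquad\mu=k-\varepsilon_k=1/(1-\varepsilon_k),$$
so that $\lambda+\mu=m$ and $\lambda\mu>1$. Let $X=V$ and $Y=V^*$ have dimension $n$. To operators $T_1,\ldots,T_k$ we attach the forms $B_i(v,w)=w(T_iv)$ for $0\leq i\leq k$, where $T_0={\rm id}$. Then $(U,W)$ is a block precisely when $W$ annihilates
$$U^+=U+T_1U+\ldots+T_kU.$$

{\it Existence.} Choose $B=(B_0,\ldots,B_k)$ as in Lemma \ref{noblock}, with $B_0$ non-degenerate. After composing with an automorphism of $V^*$, which preserves the sizes of blocks, $B_0$ is the canonical pairing, so $B$ is attached to some $T_1,\ldots,T_k$. Suppose that $U$ has dimension $a\leq n/2$ and $\dim U^+<\lambda a$. Together with the annihilator of $U^+$, it forms a block of size $(a,b)$ with $n-b<\lambda a$. Then
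$$b>n-a-\varepsilon_ka\geq(1-\varepsilon_k)(n-a),$$
that is, $n-a<\mu b$, contrary to the choice of $B$. Hence $(V,T_1,\ldots,T_k)$ is an $\varepsilon$-expander for all $\varepsilon\leq\varepsilon_k$.\\[1ex]
{\it Optimality.} Let $n=2a$ and $b=\lfloor(1-\varepsilon_k)a\rfloor$. Then $n-b\geq\lambda a$ and $n-a\geq\mu b$. By Proposition \ref{block}, any $k$ operators on $V$ admit a subspace $U$ of dimension $a$ with
$$\dim U^+\leq n-b<(1+\varepsilon_k)a+1.$$
For $\varepsilon>\varepsilon_k$, this rules out $\varepsilon$-expanders of dimension $2a$ as soon as $a\geq1/(\varepsilon-\varepsilon_k)$.
\end{proof}

\section{Generalizations}\label{further}

Tuples $B\in R(X,Y)$ are the same as representations $f_1,\ldots,f_m:X\rightarrow Y^*$ of the $m$-arrow Kronecker quiver of dimension vector ${\bf d}=(p,q)$. Blocks of size $(a,b)$ correspond to subrepresentations of dimension vector ${\bf e}=(a,q-b)$, and $g$ is the Euler form $\langle{\bf e},{\bf d}-{\bf e}\rangle$. We thus recover the description of general subrepresentations on which \cite{R} is based.

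\begin{corollary}[{\cite[Proposition 3.4]{R}}] Let $p,q\geq1$ satisfy $p^2+q^2\leq mpq$, and let $0\leq a\leq p$, $0\leq b\leq q$. Every $B\in R$ has a block of size $(a,b)$ if and only if $g\geq0$.
\end{corollary}

\begin{proof} Necessity is Lemma \ref{count}. Let $g\geq0$; we may assume $a,b>0$. Then $\lambda_0=(q-b)/a$ and $\mu_0=(p-a)/b$ satisfy $\lambda_0+\mu_0\geq m\geq q/p+p/q$. So one of the inequalities $\lambda_0\geq q/p$ and $\mu_0\geq p/q$ holds, and then both do, each being equivalent to $a/p+b/q\leq1$. Choose $\lambda\in[q/p,\lambda_0]$ and $\mu\in[p/q,\mu_0]$ with sum $m$, and apply Proposition \ref{block}.
\end{proof}

The unbalanced case requires only another choice of $\lambda$ and $\mu$. In terms of blocks, a $(\delta,\varepsilon)$-expander representation in the sense of \cite{R} is a tuple all of whose blocks with $a\leq\delta p$ satisfy $q-b\geq(1+\varepsilon)aq/p$.

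\begin{corollary}[{\cite[Theorem 4.3]{R}}] Let $0<\delta<1$, let $\alpha$ be rational with $\alpha^2-m\alpha+1<0$, and put
$$x_0=\left(m\delta+\alpha-\sqrt{(m\delta-\alpha)^2+4\delta(1-\delta)}\right)/2.$$
There are $(\delta,\varepsilon)$-expander representations for all $(p,q)$ with $q/p=\alpha$ if and only if $1+\varepsilon\leq x_0/(\alpha\delta)$.
\end{corollary}

\begin{proof} The number $x_0$ is the smaller zero of $\delta(1-\delta)-(x-m\delta)(x-\alpha)$. This polynomial is negative at $\alpha\delta$ and positive at $\alpha$, so $\alpha\delta<x_0<\alpha$. Thus $\lambda=x_0/\delta>\alpha$ and $\mu=(1-\delta)/(\alpha-x_0)>1/\alpha$, and the equation for $x_0$ says that $\lambda+\mu=m$.\\[1ex]
If $a\leq\delta p$ and $q-b<\lambda a$, then
$$\mu b>\mu(q-\lambda a)=(1-\delta)p+\lambda\mu(\delta p-a)\geq p-a.$$
By Lemma \ref{noblock}, a general tuple has no such block, which gives existence for $(1+\varepsilon)\alpha\leq\lambda$. Conversely, Proposition \ref{block} provides every tuple with a block of size $a=\lfloor\delta p\rfloor$, $b=\lfloor(\alpha-x_0)p\rfloor$, and $(q-b)/a$ tends to $\lambda$ as $p\rightarrow\infty$.
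\end{proof}

\end{document}
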